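\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Dilations over monoids]{Dilations of completely positive maps satisfying cycle-free relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two commuting normal completely positive contractions on a von Neumann algebra always dilate to commuting endomorphisms, while three need not. We study what happens when commutation is replaced by other relations. We show that there is always a dilation satisfying the same relations, provided the graph which joins the first letters of the two sides of each relation is a forest. The algebra is arbitrary, and the relations need not preserve length. For cancellative monoids with no nontrivial units and finite sets of divisors, we prove the converse: if there is no such presentation, then some Markov semigroup on a matrix algebra has no dilation.
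\end{abstract}

\maketitle

\section{Introduction}

A semigroup of completely positive maps describes the evolution of an open quantum system, and a dilation realises it as a corner of an evolution by endomorphisms of a larger algebra. For semigroups indexed by $\NN$ or $[0,\infty)$, dilations always exist \cite{B1, BS, MS}. This is the counterpart for completely positive maps of Sz.-Nagy's dilation theorem for contractions.

With several generators the answer depends on the relations between them. And\^o dilated pairs of commuting contractions \cite{An}, and Parrott found three which cannot be dilated \cite{P}. The analogue of And\^o's theorem for completely positive maps is due to Bhat for $B(H)$ \cite{B2} and to Solel for general von Neumann algebras \cite{So}. Following work of Op\v{e}la on contractions \cite{O}, Vernik extended Solel's theorem to maps which commute along the edges of a forest, and found obstructions when the graph has a cycle \cite{V}. Shalit and Skeide have developed a dilation theory over general monoids \cite{SS}. They relate the dilations of a given semigroup to embeddings of its subproduct system, and they exhibit a Markov semigroup over $\NN^3$ with no dilation at all. This leaves a basic question: \emph{over which monoids does every semigroup of completely positive maps have a dilation?} As far as we know, the answer was not known even for two maps satisfying the braid relation.

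Here we answer this question for all cancellative monoids which have no nontrivial units and in which every element has finitely many divisors. The condition is one which Adjan introduced in his work on word and embedding problems \cite{Ad}: the monoid must have a presentation with no left cycles. Sufficiency needs none of the hypotheses on the monoid. It applies, for example, to every single relation between nonempty words with different first letters, and it contains the dilation theorems of \cite{B2, So, V}. We do not treat continuous index sets such as $[0,\infty)^2$.

We set up our notation in \S\ref{sec:setup}, and state the main result there as Theorem~\ref{main}. In \S\ref{sec:systems} we convert the problem to one about representations of $W^*$-correspondences, following \cite{MS, So}. In \S\ref{sec:defect} we reduce that problem to a system of relations for isometries on defect spaces, and we solve a damped version of these relations over each finite subset of the monoid. The forest is what makes this possible, as it is in \cite{O, V}.

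The difficulty is that these finite solutions vary from point to point of the monoid, whereas a dilation needs one solution which is the same everywhere. Our monoids need not be amenable or have an additive length function, so there is nothing obvious to average over. In \S\ref{sec:solve} we prove instead that the finite solutions converge. Their inner products are polynomials in the damping parameter, and a rewriting procedure modelled on subword reversing \cite{De} shows that these polynomials are bounded by $1$ on the complex unit disc. Their Taylor coefficients stabilise, so the Schwarz lemma gives convergence, and we can then remove the damping. This is the main new step.

In \S\ref{sec:crowns} we show that a configuration in the divisibility order, called a crown, obstructs dilation, and that a monoid without crowns has a presentation of the required form. In the final section we assemble the proof of Theorem~\ref{main}, and work out what it says for Artin monoids and commutative monoids.

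\section{CP-semigroups over a monoid}\label{sec:setup}

Let $P$ be a monoid with identity $e$, and let $B$ be a von Neumann algebra. A \emph{CP-semigroup} over $P$ on $B$ is a family $\{\phi_x:x\in P\}$ of normal completely positive contractions on $B$ such that $\phi_e=\id$ and $\phi_{xy}=\phi_x\circ\phi_y$. It is a \emph{Markov semigroup} if each $\phi_x$ is unital.

A \emph{dilation} of $\phi$ consists of a von Neumann algebra $A$, a projection $p\in A$ with $pAp=B$, and normal $*$-endomorphisms $\theta_x$ of $A$ such that $\theta_e=\id$, $\theta_{xy}=\theta_x\circ\theta_y$ and
\[
p\,\theta_x(b)\,p=\phi_x(b)\quad\text{for $b\in B$ and $x\in P$.}
\]
The dilation is \emph{strong} if $p\,\theta_x(c)\,p=\phi_x(pcp)$ for all $c\in A$.

For a set $\Sigma$ of letters, $\Sigma^*$ is the set of words in $\Sigma$, including the empty word $\varnothing$. In a \emph{presentation} $\langle\Sigma\mid R\rangle$ of $P$, the set $R$ consists of relations $u=v$ between \emph{nonempty} words. Both $\Sigma$ and $R$ can be infinite. For $x\in P$ and $w\in\Sigma^*$, we write $xw$ for the product of $x$ with the element which $w$ represents.

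The \emph{left graph} $\Gamma$ of the presentation has vertex set $\Sigma$, and has one edge for each relation $u=v$, joining the first letter of $u$ to the first letter of $v$. The presentation is \emph{left cycle-free} if $\Gamma$ is a forest. In particular, $\Gamma$ then has no loops and no multiple edges.

\begin{example}\label{ex:one}
A presentation with one relation is left cycle-free exactly when the two sides begin with different letters. Examples are
\[
ab=ba,\qquad aba=bab,\qquad ab^m=b^na\ \ (m,n\geq1),\qquad a^2b^2=ba.
\]
The last of these monoids has no nonzero homomorphism into $([0,\infty),+)$.
\end{example}

For $x,y\in P$ we write $x\leq y$, and call $x$ a \emph{divisor} of $y$, if $y\in xP$. A \emph{crown} of length $n\geq2$ is a family $\{x_i,y_i:i\in\ZZ/n\ZZ\}$ in $P$ such that
\begin{itemize}
\item $x_i\leq y_j$ if and only if $i\in\{j,j+1\}$; and
\item if $n=2$, there is no $z\in P$ such that $x_i\leq z\leq y_j$ for all $i,j$.
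\end{itemize}

We can now state our result. The proof is completed in \S\ref{sec:proof}.

\begin{thm}\label{main}
Let $P$ be a monoid.
\begin{enumerate}
\item[(a)] If $P$ has a left cycle-free presentation, then every CP-semigroup over $P$, on every von Neumann algebra, has a strong dilation.
\item[(b)] Suppose that $P$ is cancellative, that $e$ is its only invertible element, and that every element has finitely many divisors. Then the following are equivalent:
\begin{enumerate}
\item[(i)] every CP-semigroup over $P$ has a strong dilation;
\item[(ii)] every Markov semigroup over $P$ on a matrix algebra has a dilation;
\item[(iii)] $P$ contains no crown;
\item[(iv)] $P$ has a left cycle-free presentation.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}
We can test the theorem against the known cases. The usual presentation of $\NN^2$ has a single edge as its left graph, and we recover Solel's theorem. In $\NN^3$, the standard generators $x_i$ and the sums $y_i=x_i+x_{i+1}$ form a crown, and we recover the failure of dilation for three commuting Markov maps. The proof gives such maps on $M_7(\CC)$.
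\end{remark}

\begin{remark}
When $B=B(H)$, the algebra $A$ which we construct has the form $B(K)$. For Markov semigroups one can have unital endomorphisms at the cost of passing to $A\oplus\CC$: use the projection $p\oplus 0$ and the maps
\[
c\oplus\lambda\mapsto\big(\theta_x(c)+\lambda(1-\theta_x(1))\big)\oplus\lambda.
\]
\end{remark}

\section{Systems of correspondences}\label{sec:systems}

Throughout \S\S\ref{sec:systems}--\ref{sec:solve}, we fix a left cycle-free presentation $\langle\Sigma\mid R\rangle$ of $P$.

Let $N$ be a von Neumann algebra. By a \emph{module} we mean a Hilbert space, possibly zero, with a normal unital representation of $N$. A \emph{map} between modules is a bounded $N$-linear operator. A \emph{correspondence} is a $W^*$-correspondence $E$ over $N$ with unital left action. It gives a functor $F$ on modules, defined by $FK=E\otimes_NK$ and $F(f)=1\otimes f$.

We use the following standard properties. The functor $F$ is linear and contractive on maps, and it preserves adjoints and direct sums. It is continuous on bounded sets for the weak operator topology. If the ranges of maps $f_i$ span a dense subspace of $K$, then the ranges of the $F(f_i)$ span a dense subspace of $FK$. Tensor products of correspondences give compositions of functors. Finally, a unitary $\sigma:E\to E'$ of correspondences gives unitaries $\sigma_K=\sigma\otimes1:FK\to F'K$ which are \emph{natural}, in the sense that $\sigma_{K'}F(f)=F'(f)\sigma_K$ for every map $f:K\to K'$.

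Given correspondences $\{E_a:a\in\Sigma\}$, we put $E_\varnothing=N$ and $E_{aw}=E_a\otimes E_w$, and we write $F_w$ for the functor of $E_w$. A \emph{system} consists of such correspondences and a unitary $\sigma^{u,v}:E_u\to E_v$ for each relation $u=v$. Given maps $T_a:F_aH\to H$, we define $T_w:F_wH\to H$ by $T_\varnothing=1$ and $T_{aw}=T_aF_a(T_w)$. We call $T$ a \emph{representation} of the system on $H$ if each $T_a$ is a contraction and
\begin{equation}\label{rep}
T_v\,\sigma^{u,v}_H=T_u\quad\text{for every relation $u=v$.}
\end{equation}

For the relation $ab=ba$, the next theorem is due to Solel \cite{So}. We prove it in \S\ref{sec:defect} and \S\ref{sec:solve}.

\begin{thm}\label{coext}
Suppose that $T$ is a representation of a system on a module $H$. Then there are a module $L$ and a representation $V$ of the system on $H\oplus L$ such that each $V_a$ is an isometry, and such that the projection $p:H\oplus L\to H$ satisfies $pV_w=T_wF_w(p)$ for all $w\in\Sigma^*$.
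\end{thm}

First we show that every CP-semigroup comes from a representation. Suppose that $B$ is a von Neumann algebra on $H$, and take $N=B'$. Then $H$ is a module, and the maps $H\to H$ are the elements of $B$. By a \emph{bimodule} we mean a Hilbert space with commuting normal unital representations of $N$ and $B$. For a correspondence $E$, the space $FH$ is a bimodule on which $b\in B$ acts as $F(b)$. Conversely, every bimodule is isomorphic to $FH$, where $E$ is the space of bounded $B$-linear operators from $H$ into the bimodule. Every bimodule unitary $FH\to F'H$ has the form $\sigma_H$ for a unitary $\sigma:E\to E'$. For these facts, see \cite{BDH, MS}.

\begin{prop}\label{cp-to-rep}
Suppose that $\phi$ is a CP-semigroup over $P$ on $B\subset B(H)$. Then there are a system over $N=B'$ and a representation $T$ on $H$ such that
\begin{equation}\label{kraus}
\phi_w(b)=T_wF_w(b)T_w^*\quad\text{for $b\in B$ and $w\in\Sigma^*$.}
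\end{equation}
\end{prop}

The proof enlarges the minimal Stinespring dilations until they absorb one another, a device familiar from the commuting case \cite{B2, So}.

\begin{proof}
The Stinespring space $B\otimes_{\phi_a}H$ is a bimodule, with $B$ acting on the first factor and $N$ on the second. So it is $F^0_aH$ for some correspondence $E^0_a$. The adjoint $T^0_a$ of $h\mapsto1\otimes h$ is a contractive map, and $\phi_a(b)=T_a^0F_a^0(b)(T_a^0)^*$.

Choose an infinite cardinal $\mathfrak m\geq|\Sigma|$. Let $Z$ be the direct sum of $\mathfrak m$ copies of each $E^0_w$, for $w\in\Sigma^*$. Put $E_a=E_a^0\oplus Z$, and let $T_a$ be $T^0_a$ on $F_a^0H$ and zero on $Z\otimes_NH$. Then \eqref{kraus} follows by induction on the length of $w$.

For a nonempty word $w$, consider the sub-bimodule $H_w=\clsp\,F_w(B)T_w^*H$ of $F_wH$. It lies in the summand $F_w^0H$. Since $Z$ contains $E_\varnothing^0=N$, the complement of $E_w^0$ in $E_w$ contains a copy of $Z$. On the other hand, $E_w$ is a direct sum of at most $\mathfrak m$ correspondences of the form $E^0_t$, and hence embeds in $Z$. Thus each of the bimodules $F_wH\ominus H_w$ and $Z\otimes_NH$ embeds in the other. By the Schr\"oder--Bernstein theorem for representations, they are isomorphic.

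Now let $u=v$ be a relation. Since $\phi_u=\phi_v$, the formula $F_u(b)T_u^*h\mapsto F_v(b)T_v^*h$ defines a bimodule unitary of $H_u$ onto $H_v$. By the previous paragraph it extends to a bimodule unitary $F_uH\to F_vH$, which has the form $\sigma^{u,v}_H$. Taking $b=1$ gives $\sigma_H^{u,v}T_u^*=T_v^*$, and this is equivalent to \eqref{rep}.
\end{proof}

\section{The defect relations}\label{sec:defect}

We now fix a system over an arbitrary $N$, and a representation $T$ on $H$. For $a\in\Sigma$, put $\DD_a=F_aH$ and $D_a=(1-T_a^*T_a)^{1/2}:F_aH\to\DD_a$. We define a functor $G_a$ by
\[
G_aK=\DD_a\oplus F_aK,\qquad G_a(f)=1\oplus F_a(f).
\]
Let $G_\varnothing$ be the identity functor, let $G_{aw}=G_aG_w$, and let $\DD_w$ be the value of $G_w$ on the zero module. Then
\[
G_wK=\DD_w\oplus F_wK,\qquad G_w(f)=1\oplus F_w(f),\qquad \DD_{wt}=G_w\DD_t.
\]
The functors $G_w$ preserve products, adjoints, contractions and isometries. They are not linear: for a scalar $\rho$ we have $G_w(\rho f)=1\oplus\rho F_w(f)$. We write $\iota_w$ for the inclusion of $\DD_w$ in $G_wK$, which is the result of applying $G_w$ to the map $\{0\}\to K$.

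Define $D_w:F_wH\to\DD_w$ by $D_\varnothing=0$ and
\[
D_{aw}\xi=\big(D_aF_a(T_w)\xi,\;F_a(D_w)\xi\big)\in\DD_a\oplus F_a\DD_w.
\]
Induction gives $D_w^*D_w=1-T_w^*T_w$. For a relation $u=v$, it follows from \eqref{rep} that $\|D_v\sigma_H^{u,v}\xi\|=\|D_u\xi\|$. Hence there is a partially isometric map $c^{u,v}:\DD_u\to\DD_v$ such that $c^{u,v}D_u=D_v\sigma^{u,v}_H$. We put
\[
\gamma^{u,v}_K=c^{u,v}\oplus\sigma^{u,v}_K:G_uK\to G_vK,\qquad \gamma_K^{v,u}=(\gamma_K^{u,v})^*.
\]
We call both $(u,v)$ and $(v,u)$ \emph{oriented relations}. For every oriented relation, the $\gamma^{u,v}_K$ are contractions, and
\begin{equation}\label{natural}
\gamma^{u,v}_{K'}\,G_u(f)=G_v(f)\,\gamma^{u,v}_K\quad\text{for every map $f:K\to K'$.}
\end{equation}

\begin{thm}\label{defect}
There are a module $L$ and isometric maps $W_a:G_aL\to L$ such that the isometries $W_w:G_wL\to L$ defined by $W_\varnothing=1$ and $W_{aw}=W_aG_a(W_w)$ satisfy the \emph{defect relations}
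\begin{equation}\label{defrel}
W_v^*W_u=\gamma^{u,v}_L\quad\text{for every relation $u=v$.}
\end{equation}
\end{thm}

We postpone the proof to \S\ref{sec:solve}, and check first that this is what we need.

\begin{proof}[Proof of Theorem~\ref{coext}]
Take $L$ and $W_a$ from Theorem~\ref{defect}. For $\xi\in F_aH$ and $\eta\in F_aL$, put $V_a(\xi,\eta)=(T_a\xi,W_a(D_a\xi,\eta))$. Then $V_a$ is an isometric map from $F_a(H\oplus L)$ to $H\oplus L$. The recursive definitions of $T_w$, $D_w$ and $W_w$ give
\[
V_w(\xi,\eta)=\big(T_w\xi,\;W_w(D_w\xi,\eta)\big)\quad\text{for $\xi\in F_wH$ and $\eta\in F_wL$.}
\]
In particular, $pV_w=T_wF_w(p)$.

Let $u=v$ be a relation, and put $\zeta=(D_u\xi,\eta)$. Then
\[
W_v^*W_u\zeta=\gamma_L^{u,v}\zeta=(D_v\sigma_H^{u,v}\xi,\;\sigma_L^{u,v}\eta)
\]
has the same norm as $\zeta$. So $W_u\zeta$ lies in the range of $W_v$, and $W_u\zeta=W_v\gamma_L^{u,v}\zeta$. Together with \eqref{rep}, this says that $V_u=V_v\sigma^{u,v}_{H\oplus L}$.
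\end{proof}

In the rest of this section we build finite approximations to the $W_a$. We need two lemmas, both essentially known. The first is due to Adjan \cite{Ad}.

\begin{lemma}\label{adjan}
The monoid $P$ is left cancellative, and $xw\neq x$ for every $x\in P$ and every nonempty word $w$. Thus $\leq$ is a partial order, and $x<xa$ for all $a\in\Sigma$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that if $aw$ can be changed to $aw'$ by $n$ applications of relations, then $w$ can be changed to $w'$ by at most $n$. Call an application \emph{initial} if it replaces a prefix. If none is initial, the claim is clear. Otherwise the initial applications move the first letter around a closed walk in $\Gamma$. Since $\Gamma$ is a forest, two consecutive steps of this walk traverse one edge in opposite directions. They have the form $ut\to vt$ and $vt'\to ut'$, and are separated by $m\leq n-2$ applications which change $vt$ to $vt'$. Using the inductive hypothesis once for each letter of $v$, we can change $t$ to $t'$, and hence $ut$ to $ut'$, in at most $m$ steps. This shortens the original derivation, and the inductive hypothesis finishes the argument.

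So $P$ is left cancellative. No relation applies to the empty word, so no nonempty word represents $e$. The other assertions follow.
\end{proof}

\begin{lemma}\label{glue}
Let $\{K_i:i\in I\}$ be modules.
\begin{enumerate}
\item[(a)] Suppose that $C(j,i):K_i\to K_j$ are maps with $C(i,i)=1$, and that $C$ is \emph{positive definite}, meaning that its finite principal submatrices are positive. Then there are a module $M$ and isometric maps $W_i:K_i\to M$, whose ranges span a dense subspace, such that $W_j^*W_i=C(j,i)$.
\item[(b)] Suppose that $I$ is the vertex set of a forest, and that contractive maps $C(j,i)=C(i,j)^*$ are given for adjacent $i,j$. Put $C(i,i)=1$, put $C(j,i)=0$ when $i$ and $j$ lie in different components, and put
\[
C(i_m,i_0)=C(i_m,i_{m-1})\cdots C(i_1,i_0)
\]
for each path $i_0,\dots,i_m$ of distinct vertices. Then $C$ is positive definite.
\end{enumerate}
\end{lemma}

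\begin{proof}
For (a), let $M$ be the Hausdorff completion of the algebraic direct sum of the $K_i$ in the form defined by $C$. The unitaries of $N$ preserve the form, so $N$ acts on $M$. The action is normal because $M$ is generated by copies of the $K_i$.

For (b) we can assume that the forest is finite. We construct isometries with $W_j^*W_i=C(j,i)$ by induction on $|I|$. Remove a vertex $j$ of degree at most one, and take such isometries into a module $M'$ for the other vertices. Put $M=M'\oplus K_j$. If $j$ is isolated, let $W_j$ be the inclusion of $K_j$. If $j$ is adjacent to $i$, take
\[
W_j\xi=\big(W_iC(i,j)\xi,\;(1-C(i,j)^*C(i,j))^{1/2}\xi\big).\qedhere
\]
\end{proof}

Fix a finite subset $Y$ of $P$ and $\rho\in[0,1]$. A word $w$ is \emph{admissible at $x$} if $xt\in Y$ for every prefix $t$ of $w$, including $\varnothing$ and $w$. For $x\in Y$, let $\Gamma_x$ be the subforest of $\Gamma$ which consists of the letters admissible at $x$ and the relations with both sides admissible at $x$.

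We define modules $M_x$ for $x\in Y$, and isometries $W^x_w:G_wM_{xw}\to M_x$ for $w$ admissible at $x$, by downward induction in the finite partially ordered set $Y$. Suppose that they are defined at all points of $Y$ greater than $x$. If $(u,v)=(au',bv')$ is an oriented relation in $\Gamma_x$, then $M_{xu}=M_{xv}$, and we have a contraction
\begin{equation}\label{edge}
C^x(b,a)=G_b(W^{xb}_{v'})\,\big(\rho\gamma^{u,v}_{M_{xu}}\big)\,G_a(W^{xa}_{u'})^*:G_aM_{xa}\to G_bM_{xb}.
\end{equation}
We extend $C^x$ to all pairs of vertices of $\Gamma_x$ as in Lemma~\ref{glue}(b). Then Lemma~\ref{glue}(a) gives $M_x$ and isometries $W_a^x:G_aM_{xa}\to M_x$ such that
\begin{equation}\label{wick}
(W_b^x)^*W_a^x=C^x(b,a).
\end{equation}
(If $\Gamma_x$ is empty, then $M_x=\{0\}$.) We complete the inductive step by putting $W^x_\varnothing=1$ and $W^x_{aw}=W^x_aG_a(W_w^{xa})$. Notice that $W^x_{wt}=W^x_wG_w(W^{xw}_t)$. The identities \eqref{wick} play the role of the Wick relations of \cite{JSW}.

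For words $w,w'$ admissible at $x$, we define
\[
J^x_w=W^x_w\iota_w:\DD_w\to M_x,\qquad \kappa^{Y,x}_\rho(w',w)=(J^x_{w'})^*J^x_w:\DD_w\to\DD_{w'}.
\]
The modules $M_x$ depend on $Y$ and $\rho$, but the modules $\DD_w$ do not. So we can compare the kernels $\kappa_\rho^{Y,x}$ for different $Y$, $x$ and $\rho$.

Each kernel is positive definite and has identities on its diagonal. We have $J^x_{wt}=W^x_wG_w(J_t^{xw})$, and \eqref{edge} and \eqref{wick} give $(W^x_v)^*W^x_u=\rho\gamma_{M_{xu}}^{u,v}$. Using \eqref{natural}, we deduce that
\begin{align}
\kappa^{Y,x}_\rho(aw',aw)&=G_a\big(\kappa_\rho^{Y,xa}(w',w)\big),\label{k1}\\
\kappa^{Y,x}_\rho(vw',uw)&=\rho\,\gamma^{u,v}_{\DD_{w'}}\,G_u\big(\kappa_\rho^{Y,xu}(w',w)\big)\label{k2}
\end{align}
for letters $a$ and relations $u=v$, whenever the words on the left are admissible at $x$.

\section{Solving the defect relations}\label{sec:solve}

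To obtain a single module $L$, we have to remove the dependence on $x$ from \eqref{k1} and \eqref{k2}.

\begin{prop}\label{converge}
Suppose that $0\leq\rho<1$, $w,w'\in\Sigma^*$ and $x\in P$. As $Y$ increases through the finite subsets of $P$, the maps $\kappa_\rho^{Y,x}(w',w)$ converge in norm. The limit $\kappa_\rho(w',w)$ does not depend on $x$.
\end{prop}

The proof rests on two lemmas. Our construction used real $\rho$, and the first lemma shows that the inner products remain bounded when $\rho$ is complex.

\begin{lemma}\label{bounded}
Fix $Y$ and $x$, and words $w_0,w_1$ admissible at $x$. Then $\rho\mapsto\kappa^{Y,x}_\rho(w_1,w_0)$ is the restriction to $[0,1]$ of an operator-valued polynomial whose norm is at most $1$ on $\{\rho\in\CC:|\rho|\leq1\}$.
\end{lemma}

\begin{proof}
To each word $w$ admissible at $x$ we attach the module $G_wM_{xw}$, and we call $xw\in Y$ the \emph{position} of $w$. We consider four kinds of \emph{move} between admissible words. Each comes with a contraction between the attached modules:
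\[
\begin{array}{lll}
\text{\emph{down}}& wa\to w& G_w(W_a^{xw}),\\[3pt]
\text{\emph{up}}& w\to wa& G_w(W_a^{xw})^*,\\[3pt]
\text{\emph{flip}}\quad& wut\to wvt\quad& G_w\big(\rho\gamma^{u,v}_{G_tM_{xwut}}\big),\\[3pt]
\text{\emph{cut}}& wa\to wb& G_w(0).
\end{array}
\]
Here $(u,v)$ is an oriented relation, and $0$ is the zero map $G_aM_{xwa}\to G_bM_{xwb}$. Flips do not change the position. A \emph{walk} is a finite sequence of consecutive moves, and its operator is the composition of their operators. The operator $(W^x_{w_1})^*W^x_{w_0}$ belongs to the walk which goes down from $w_0$ to $\varnothing$ and then up to $w_1$.

A \emph{valley} in a walk is a down move, followed by zero or more flips, followed by an up move. The position of the valley is the position reached by the down move. We claim that every walk can be replaced by a walk with no valleys which has the same endpoints and, for every $\rho$, the same operator.

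Consider a valley at position $z$. By \eqref{natural}, the moves $wuta\to wut\to wvt$ have the same operator as the moves $wuta\to wvta\to wvt$. The word $wvta$ is admissible because $wvt$ is admissible and $xwvta=xwuta$. So we can perform all the flips in the valley before its down move. This leaves two consecutive moves $wa\to w\to wb$ with $xw=z$. By \eqref{wick}, their operator is $G_w(C^z(b,a))$. There are three cases.
\begin{itemize}
\item If $a=b$, we delete the two moves.
\item If $a$ and $b$ lie in different components of $\Gamma_z$, we replace them by a cut.
\item Otherwise $C^z(b,a)$ is a product of operators \eqref{edge}, one for each edge of a path in $\Gamma_z$. For an edge $(cu',dv')$ of the path, $G_w(C^z(d,c))$ is the operator of the walk which goes up from $wc$ to $wcu'$, flips to $wdv'$, and goes down to $wd$. We replace the two moves by the concatenation of these walks.
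\end{itemize}
In each case, every word in the portion which replaces the valley, including its two endpoints, has position greater than $z$ by Lemma~\ref{adjan}. So any newly created valley has position greater than $z$. The other valleys are unchanged. Now list the finite set $Y$ in an order compatible with $\leq$. Remove the valleys at the first position one by one, then those at the second, and so on. This process ends and does not involve the value of $\rho$, so the claim is proved.

For a move from $w$ to $w'$ with operator $m$, put $m^\circ=\iota_{w'}^*m\iota_w$. For a down move, an up move or a cut, $m^\circ$ is obtained by applying one of the functors $G_t$ to a zero map, so it is a contraction independent of $\rho$. For the flip $wut\to wvt$ we have
\[
m^\circ=G_w(\rho\gamma^{u,v}_{\DD_t})=1\oplus\rho F_w(\gamma^{u,v}_{\DD_t}).
\]
Thus every $m^\circ$ is a polynomial in $\rho$ which is contractive on the closed unit disc. Moreover, we have
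\[
\begin{array}{ll}
m\iota_w=\iota_{w'}m^\circ&\text{for up moves and flips,}\\[2pt]
\iota_{w'}^*m=m^\circ\iota_w^*&\text{for down moves and flips,}\\[2pt]
m=\iota_{w'}m^\circ\iota_w^*\quad&\text{for cuts.}
\end{array}
\]

Take a walk $m_1,\dots,m_n$ from $w_0$ to $w_1$ which has no valleys and has operator $(W^x_{w_1})^*W^x_{w_0}$. In every stretch of this walk which contains no cut, all the up moves precede all the down moves. So the three identities give
\[
\kappa^{Y,x}_\rho(w_1,w_0)=\iota_{w_1}^*\,m_n\cdots m_1\,\iota_{w_0}=m_n^\circ\cdots m_1^\circ,
\]
and the lemma follows.
\end{proof}

We say that a statement about $(Y,x)$ holds \emph{for large $Y$} if there is a finite set $Y_0\subset P$ such that it holds whenever $xY_0\subset Y$. Every fixed word is admissible at $x$ for large $Y$. If a statement about $(Y,x)$ holds for large $Y$ and $w$ is a fixed word, then the same statement about $(Y,xw)$ holds for large $Y$: replace $Y_0$ by $wY_0$.

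\begin{lemma}\label{taylor}
Let $w_0,w_1\in\Sigma^*$ and $k\in\NN$. There is an operator-valued polynomial $q$, independent of $Y$ and $x$, such that
\[
\kappa_\rho^{Y,x}(w_1,w_0)=q(\rho)+O(\rho^k)\quad\text{for large $Y$.}
\]
\end{lemma}

Here and below, $O(\rho^k)$ denotes a map whose norm is at most a constant multiple of $\rho^k$, where the constant is independent of $Y$, $x$ and $\rho\in[0,1]$.

\begin{proof}
An \emph{expression at $w$} is a finite sum
\[
\sum_i\rho^{n_i}\,G_w(J^{xw}_{t_i})\,f_i,
\]
in which the integers $n_i\geq0$, the words $t_i$, and the maps $f_i$ from some fixed module to $\DD_{wt_i}$ do not depend on $Y$, $x$ or $\rho$. For large $Y$ it defines a map into $G_wM_{xw}$. We have
\begin{equation}\label{easy}
\begin{aligned}
G_w(W^{xw}_{w'})\,G_{ww'}(J_t^{xww'})&=G_w(J^{xw}_{w't}),\\
\gamma^{u,v}_{M_{xu}}\,G_u(J_t^{xu})&=G_v(J_t^{xv})\,\gamma^{u,v}_{\DD_t}.
\end{aligned}
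\end{equation}
So $G_w(W^{xw}_{w'})$ takes expressions at $ww'$ to expressions at $w$, and $\gamma^{u,v}_{M_{xu}}$ takes expressions at $u$ to expressions at $v$. We prove the following statement by induction on $k$.

\smallskip
\noindent$(*_k)$ \emph{For every word $w$, letter $b$ and expression $\xi$ at $w$, there is an expression $\eta$ at $wb$ such that $G_w(W_b^{xw})^*\xi=\eta+O(\rho^k)$ for large $Y$.}
\smallskip

For $k=0$ we take $\eta=0$. Assume $(*_k)$. We first prove $(*_{k+1})$ for $w=\varnothing$ and $\xi=J^x_t$. If $t=\varnothing$, then $\xi=0$. If $t=at'$, then for large $Y$ we have
\[
(W_b^x)^*J_t^x=C^x(b,a)\,G_a(J^{xa}_{t'}).
\]
If $a=b$, this is an expression. If $a$ and $b$ lie in different components of $\Gamma$, it is zero. Otherwise they are joined by a path of length $m\geq1$, which lies in $\Gamma_x$ for large $Y$. By \eqref{edge}, $C^x(b,a)$ is then $\rho^m$ times a product of a fixed number of contractions, each of which is covered by \eqref{easy} or by $(*_k)$. Applying them in turn to the expression $G_a(J_{t'}^{xa})$ gives an expression at $b$, with error $O(\rho^k)$. The factor $\rho^m$ improves the error to $O(\rho^{k+1})$. Thus in all cases
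\[
(W_b^x)^*J^x_t=\sum_i\rho^{n_i}G_b(J^{xb}_{t_i})f_i+O(\rho^{k+1})\quad\text{for large $Y$.}
\]
For general $w$, we use this formula at $xw$ and apply $G_w=1\oplus F_w$. We get
\[
G_w(W_b^{xw})^*G_w(J_t^{xw})=\iota_{wb}\,g+\sum_i\rho^{n_i}G_{wb}(J_{t_i}^{xwb})\big(0\oplus F_w(f_i)\big)+O(\rho^{k+1}),
\]
where $g=1\oplus0:\DD_w\oplus F_w\DD_t\to\DD_w\oplus F_w\DD_b$. Since $\iota_{wb}=G_{wb}(J^{xwb}_\varnothing)$, the terms before the error form an expression at $wb$. Now $(*_{k+1})$ follows by linearity.

The map $J^x_{w_0}$ is an expression at $\varnothing$. Applying $(*_k)$ once for each letter of $w_1$ shows that $(W^x_{w_1})^*J^x_{w_0}$ is an expression at $w_1$, up to $O(\rho^k)$. To get $\kappa_\rho^{Y,x}(w_1,w_0)$ we multiply on the left by $\iota_{w_1}^*$. But $\iota_{w_1}^*G_{w_1}(J_t^{xw_1})$ is the projection of $\DD_{w_1t}$ onto $\DD_{w_1}$, which does not depend on $Y$, $x$ or $\rho$. This gives the polynomial $q$.
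\end{proof}

\begin{proof}[Proof of Proposition~\ref{converge}]
Fix $k$. By Lemmas~\ref{bounded} and~\ref{taylor}, there is a finite set $Y_0$ with the following property. Whenever $xY_0\subset Y$ and $x'Y_0\subset Y'$, the difference
\[
\kappa_\rho^{Y,x}(w',w)-\kappa_\rho^{Y',x'}(w',w)
\]
is a polynomial in $\rho$ which is divisible by $\rho^k$ and has norm at most $2$ on the closed unit disc. The Schwarz lemma, applied to its matrix coefficients, shows that its norm is at most $2|\rho|^k$. Since $\rho<1$ and $k$ is arbitrary, the nets are Cauchy and have a common limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect}]
Each $\kappa_\rho$ is a positive definite kernel on $\Sigma^*$ whose entries are contractions and whose diagonal entries are identities. By compactness, there is a net of values $\rho\to1$ along which every entry $\kappa_\rho(w',w)$ converges in the weak operator topology. The limit $\kappa$ is again positive definite, with identities on the diagonal. Taking limits in \eqref{k1} and \eqref{k2}, first in $Y$ and then in $\rho$, gives
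\begin{equation}\label{stationary}
\kappa(aw',aw)=G_a\big(\kappa(w',w)\big),\qquad \kappa(vw',uw)=\gamma^{u,v}_{\DD_{w'}}G_u\big(\kappa(w',w)\big).
\end{equation}

Lemma~\ref{glue}(a) gives a module $L$ and isometries $J_w:\DD_w\to L$ with $J_{w'}^*J_w=\kappa(w',w)$, whose ranges span a dense subspace. For every word $t$, the ranges of the $G_t(J_w)$ then span a dense subspace of $G_tL$. The first identity in \eqref{stationary} says that $G_a(J_{w'})^*G_a(J_w)=J_{aw'}^*J_{aw}$. So there is an isometric map $W_a:G_aL\to L$ such that $W_aG_a(J_w)=J_{aw}$, and by induction $W_tG_t(J_w)=J_{tw}$. For a relation $u=v$, the second identity and \eqref{natural} give
\[
G_v(J_{w'})^*\,W_v^*W_u\,G_u(J_w)=\kappa(vw',uw)=G_v(J_{w'})^*\,\gamma_L^{u,v}\,G_u(J_w)
\]
for all $w$ and $w'$. This proves \eqref{defrel}.
\end{proof}

\section{Crowns}\label{sec:crowns}

We now drop the assumption that $P$ has a left cycle-free presentation. Our counterexample is a relative of Parrott's \cite{P} and of the one over $\NN^3$ in \cite{SS}. Cycles and failures of interpolation play a similar role for representations of digraph algebras \cite{Da}.

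\begin{prop}\label{obstruction}
Suppose that $P$ is a cancellative monoid which contains a crown. Then there is a Markov semigroup over $P$ on some $B(H)$ which has no dilation. If every element of $P$ has finitely many divisors, then $H$ can be taken finite-dimensional.
\end{prop}

\begin{proof}
Let $\{x_i,y_i\}$ be a crown, and put
\begin{align*}
S&=\{z\in P:x_i\leq z\leq y_j\text{ for some $i,j$}\},\\
S_-&=\{z\in S:x_0\leq z,\ z\leq y_{-1}\text{ and }z\leq y_0\},\\
S_+&=\{z\in S:z\leq y_j\text{ only for $j=0$}\}.
\end{align*}
For $z\leq z'$ in $S$, let $\epsilon(z,z')=-1$ if $z\in S_-$ and $z'\in S_+$, and let $\epsilon(z,z')=1$ otherwise.

The sets $S_-$ and $S_+$ are disjoint. By the definition of a crown, an element of $S_-$ lies above $x_i$ only for $i=0$. So $S_-$ is closed downwards in $S$, and clearly $S_+$ is closed upwards in $S$. An element which lies between a point of $S_-$ and a point of $S_+$ lies between $x_0$ and $y_0$. It belongs to $S_-$ if it is below $y_{-1}$, and to $S_+$ otherwise. These observations give
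\begin{equation}\label{cocycle}
\epsilon(z,z')\epsilon(z',z'')=\epsilon(z,z'')\quad\text{for $z\leq z'\leq z''$ in $S$.}
\end{equation}
We also have $x_i\in S_-$ exactly when $i=0$, and $y_j\in S_+$ exactly when $j=0$. Thus $\epsilon(x_0,y_0)=-1$, and $\epsilon(x_i,y_j)=1$ for the other pairs with $i\in\{j,j+1\}$.

Let $H=\ell^2(S)\oplus\CC\delta_\infty$, which is finite-dimensional if the $y_j$ have finitely many divisors. For $s\in P$, define $R_s\delta_\infty=\delta_\infty$ and, for $z\in S$,
\[
R_s\delta_z=\begin{cases}\epsilon(z,zs)\,\delta_{zs}&\text{if $zs\in S$,}\\0&\text{otherwise.}\end{cases}
\]
Cancellation implies that $R_s$ is a partial isometry. If $z$ and $zst$ belong to $S$, then so does $zs$, and hence \eqref{cocycle} gives $R_tR_s=R_{st}$. Let $\omega$ be the vector state of $\delta_\infty$, and put
\[
\phi_s(b)=R_s^*bR_s+\omega(b)(1-R_s^*R_s)\quad\text{for $b\in B(H)$.}
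\]
These maps are normal, unital and completely positive, and $\omega\circ\phi_s=\omega$. It follows that $\phi_s\circ\phi_t=\phi_{st}$, so $\phi$ is a Markov semigroup.

Suppose that $(A,p,\theta)$ is a dilation. Let $Q\in B(H)$ be the projection onto $\CC\delta_\infty$. For $z\in S$, let $X_z$ be the rank-one partial isometry which takes $\delta_\infty$ to $\delta_z$. We have $Q\theta_s(Q)Q=Q\phi_s(Q)Q=Q$, and $\theta_s(Q)$ is a projection, so
\begin{equation}\label{Qfixed}
\theta_s(Q)Q=Q\quad\text{for all $s\in P$.}
\end{equation}
Suppose that $z,zs\in S$, and put $m=\theta_s(X_{zs})Q$. Then $pm=\phi_s(X_{zs})Q=\epsilon(z,zs)X_z$. Thus $(pm)^*(pm)=Q\geq m^*m$, which forces $m=pm$. In other words,
\begin{equation}\label{exact}
\theta_s(X_{zs})Q=\epsilon(z,zs)X_z.
\end{equation}

Put $U_z=\theta_z(X_z)Q$. By \eqref{Qfixed} we have $U_z^*U_z=Q\neq0$. Applying $\theta_z$ to \eqref{exact}, multiplying on the right by $Q$ and using \eqref{Qfixed} again gives $U_{zs}=\epsilon(z,zs)U_z$. Going once around the crown, we obtain $U_{x_0}=-U_{x_0}$, which is impossible.
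\end{proof}

Now suppose that $P$ satisfies the hypotheses of Theorem~\ref{main}(b), so that $\leq$ is a partial order. The \emph{atoms} of $P$ are the minimal elements of $P\setminus\{e\}$. Write $d(s)$ for the number of divisors of $s$. If $s=as'$ with $a$ an atom, then $t\mapsto at$ embeds the divisors of $s'$ in the divisors of $s$ other than $e$, so $d(s')<d(s)$. By induction, every element is a product of atoms.

The forest in the next proof is constructed by a standard argument about totally balanced hypergraphs (compare \cite{L}).

\begin{prop}\label{presentation}
Suppose that $P$ satisfies the hypotheses of Theorem~\ref{main}(b) and contains no crown. Then there is a forest $\Gamma$ on the set of atoms such that the ends of each edge $\{a,b\}$ have a least upper bound $a\vee b$, and such that the following holds. For each edge, choose words $u$ and $v$ which represent $a\vee b$ and begin with $a$ and $b$, respectively. Then the relations $u=v$ present $P$.
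\end{prop}

\begin{proof}
Suppose that $x_0$ and $x_1$ have a common upper bound. Then they have a minimal one, say $y_0$. If $y_1$ is another common upper bound, then the absence of crowns of length $2$ gives $z$ with $x_0,x_1\leq z\leq y_0,y_1$. Minimality forces $y_0=z\leq y_1$. So $x_0\vee x_1$ exists, and by induction every nonempty finite set with an upper bound has a least one.

For $s\neq e$, let $\Lambda(s)$ be the finite set of atoms which divide $s$, and let $\mathcal H=\{\Lambda(s):s\neq e\}$. If $\Lambda=\Lambda(s)\cap\Lambda(t)$ is nonempty, then $\Lambda=\Lambda(\bigvee\Lambda)$. So $\mathcal H$ is closed under nonempty intersections.

Well-order $\mathcal H$ so that sets of smaller cardinality come first. We build $\Gamma$ by transfinite recursion, starting with no edges. When we reach $\Lambda\in\mathcal H$, we add as few edges inside $\Lambda$ as will make the induced graph on $\Lambda$ connected. To see that this creates no cycle, it suffices to prove the following: before these edges are added, different components of the induced graph on $\Lambda$ lie in different components of the whole graph.

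Suppose not. Every existing edge lies inside an earlier member of $\mathcal H$. So there are atoms $a_0,\dots,a_m$ and earlier members $\Lambda_1,\dots,\Lambda_m$ such that $a_{i-1},a_i\in\Lambda_i$, and such that $a_0$ and $a_m$ lie in different components of the induced graph on $\Lambda$. Choose them with $m$ as small as possible. If $m=1$, then $\Lambda\cap\Lambda_1$ is a member of $\mathcal H$ which contains $a_0$ and $a_1$. It is a proper subset of $\Lambda$, so it is already connected, and we have a contradiction. Thus $m\geq2$. Minimality implies that $a_i\notin\Lambda$ for $0<i<m$, and that $a_j\in\Lambda_i$ only for $j\in\{i-1,i\}$. Write $\Lambda_i=\Lambda(y_{i-1})$ and $\Lambda=\Lambda(y_m)$. Then $\{a_i,y_i\}$ is a crown of length $m+1\geq3$, which is again a contradiction.

So $\Gamma$ is a forest which induces a connected graph on every $\Lambda(s)$. Each edge lies in some $\Lambda(s)$, so its ends have a least upper bound.

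It remains to show that two words which represent the same element $s$ are equivalent under the chosen relations. We use induction on $d(s)$. Only the empty word represents $e$. If the two words have the same first letter, we cancel it and apply the inductive hypothesis. Next, suppose that $\{a,b\}\subset\Lambda(s)$ is an edge with relation $u=v$. Then $s=(a\vee b)t$ for some $t\in P$. If $w$ represents $t$, then $uw$ and $vw$ are equivalent words which represent $s$ and begin with $a$ and $b$. Since the induced graph on $\Lambda(s)$ is connected, all the words which represent $s$ are equivalent.
\end{proof}

\section{The characterisation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), suppose that $\phi$ is a CP-semigroup on $B\subset B(H)$. Take the system over $N=B'$ and the representation $T$ from Proposition~\ref{cp-to-rep}. Let $V$ be the representation on $K=H\oplus L$ given by Theorem~\ref{coext}. Let $A$ be the von Neumann algebra of all maps $K\to K$, that is, the commutant of the representation of $N$ on $K$. The projection $p$ onto $H$ belongs to $A$, and $pAp=N'=B$. For $w\in\Sigma^*$, put
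\[
\theta_w(c)=V_wF_w(c)V_w^*\quad\text{for $c\in A$.}
\]
Since $V_w$ is an isometric map, $\theta_w$ is a normal $*$-endomorphism of $A$. The identity $V_{wt}=V_wF_w(V_t)$ gives $\theta_{wt}=\theta_w\circ\theta_t$. For a relation $u=v$ we have $V_u=V_v\sigma_K^{u,v}$, and $\sigma_K^{u,v}$ is unitary and natural, so $\theta_u=\theta_v$. Thus $\theta$ is an action of $P$. Finally, $pV_w=T_wF_w(p)$ and \eqref{kraus} give
\[
p\,\theta_w(c)\,p=T_wF_w(pcp)T_w^*=\phi_w(pcp).
\]
So $(A,p,\theta)$ is a strong dilation.

In (b), it is trivial that (i) implies (ii). Proposition~\ref{obstruction} shows that (ii) implies (iii), Proposition~\ref{presentation} shows that (iii) implies (iv), and part (a) shows that (iv) implies (i).
\end{proof}

We finish with two applications. Given a symmetric array of numbers $m_{ab}\in\{2,3,\dots,\infty\}$ indexed by the pairs of distinct letters, the \emph{Artin monoid} has a relation $aba\cdots=bab\cdots$, with $m_{ab}$ letters on each side, for each pair with $m_{ab}<\infty$. Vernik's theorem \cite{V} concerns the case in which every finite $m_{ab}$ is $2$.

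\begin{cor}
Every CP-semigroup over an Artin monoid has a dilation if and only if the graph which joins $a$ to $b$ whenever $m_{ab}<\infty$ is a forest. In particular, normal completely positive contractions satisfying $\phi\psi\phi=\psi\phi\psi$ dilate to endomorphisms satisfying the same relation.
\end{cor}

\begin{proof}
The graph is the left graph of the defining presentation, so Theorem~\ref{main}(a) applies when it is a forest. Conversely, suppose that $a_0,\dots,a_{n-1}$ is a cycle, so that $n\geq3$. Let $y_i$ be the element represented by the two sides of the relation for $a_i$ and $a_{i+1}$. The relations do not change the set of letters which occur in a word, so $a_i\leq y_j$ exactly when $i\in\{j,j+1\}$. Thus we have a crown. Artin monoids are cancellative \cite{BrS}, so Proposition~\ref{obstruction} applies.
\end{proof}

\begin{cor}
Suppose that $P$ is commutative and satisfies the hypotheses of Theorem~\ref{main}(b); for example, $P$ could be any submonoid of $\NN^d$. Then every CP-semigroup over $P$ has a dilation if and only if $P$ is isomorphic to $\{0\}$, $\NN$ or $\NN^2$.
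\end{cor}

\begin{proof}
The three listed monoids have left cycle-free presentations. Conversely, suppose that every CP-semigroup over $P$ has a dilation. Then $P$ has no crown, and Proposition~\ref{presentation} applies. Let $\{a,b\}$ be an edge of the forest, and write $a\vee b=ab'$. Since $a\vee b\leq ab$, we have $b'\leq b$. Since $b\not\leq a$, we have $b'\neq e$. So $b'=b$, and we can take the relation for this edge to be $ab=ba$.

If two distinct atoms $a$ and $b$ were not adjacent, then no relation would apply to the word $ab$, and we would have $ab\neq ba$ in $P$. So the forest is a complete graph. It therefore has at most two vertices, and $P$ is free commutative of rank at most two.
\end{proof}

\end{document}
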